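\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Stability of the $L^2$-CKN inequalities by completing squares]{Caffarelli--Kohn--Nirenberg and weighted Gaussian Poincar\'e inequalities: $L^2$ stability by completing squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the stability estimate of Do, Lam, Lu and Nguyen for the $L^2$-Caffarelli--Kohn--Nirenberg inequalities, with their constant and for all their parameters, and of the sharp weighted Poincar\'e inequalities behind it. The proof consists of one change of variables, two completed squares and the Poincar\'e inequality on the sphere. It uses no orthogonal expansion and no division into parameter regions.

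The stability constant is the smaller of a radial gap and an angular gap, and it was stated to be always sharp and attained. We prove that this is true exactly when the angular gap does not exceed the radial one. In the remaining cases we obtain an explicit larger constant.
\end{abstract}
\maketitle

\section{Introduction}

A stability estimate bounds the distance from a function to the optimizers of a sharp inequality by the deficit in that inequality. Brezis and Lieb \cite{BL85} asked for such an estimate for the Sobolev inequality, and Bianchi and Egnell \cite{BE91} supplied it. This paper concerns the same question for the $L^2$ subfamily of the Caffarelli--Kohn--Nirenberg (CKN) inequalities \cite{CKN}.

Throughout, functions are real valued, $N\ge1$, and $a,b\in\R$ satisfy $a\ne b+1$. Put
\[
A(u)=\int_{\R^N}\frac{|\nabla u|^2}{|x|^{2b}}\,dx,\qquad
B(u)=\int_{\R^N}\frac{u^2}{|x|^{2a}}\,dx,\qquad
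\|u\|^2=\int_{\R^N}\frac{u^2}{|x|^{a+b+1}}\,dx,
\]
and let $X$ be the completion of $C_0^\infty(\R^N\setminus\{0\})$ in the norm $(A+B)^{1/2}$. We use the parameters
\[
\gamma=1+b-a,\qquad \nu=\frac{N-2-2b}{2},\qquad
\kappa=|\gamma|,\qquad \ell=\sqrt{\nu^2+N-1}-|\nu|,
\]
and the profiles
\[
U_\lambda(x)=|x|^{|\nu|\sgn\gamma-\nu}\,e^{-\lambda|x|^\gamma/\kappa}\quad(\lambda>0),\qquad U=U_1 .
\]
The power of $|x|$ in front is $0$ if $\gamma\nu\ge0$ and $2b+2-N$ if $\gamma\nu\le0$. In this notation, the results of Costa \cite{Cos08} and Catrina and Costa \cite{CC09} (see also \cite{CFL21}) read as follows.

\begin{theorema}
For $u\in X$ one has $\sqrt{A(u)B(u)}\ge C(N,a,b)\|u\|^2$, where
\[
C(N,a,b)=\max\Big\{\frac{|N-(a+b+1)|}{2},\frac{|N-(3b-a+3)|}{2}\Big\}=|\nu|+\frac\kappa2 .
\]
The optimizers are the functions $cU_\lambda$.
\end{theorema}

Accordingly, we define two deficits and a distance:
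\begin{gather*}
\delta_1(u)=A(u)+B(u)-2C(N,a,b)\|u\|^2,\\
\delta_2(u)=\sqrt{A(u)B(u)}-C(N,a,b)\|u\|^2,\qquad
d(u)=\inf_{c\in\R,\ \lambda>0}\|u-cU_\lambda\| .
\end{gather*}

For the Heisenberg uncertainty principle, $(a,b)=(-1,0)$, stability was proved by McCurdy and Venkatraman \cite{MV21} and made explicit by Fathi \cite{Fat21}. Cazacu, Flynn, Lam and Lu \cite{CFLL24} found the best constant by writing the deficit as a Gaussian Dirichlet integral and applying a Poincar\'e inequality. Do, Lam, Lu and Nguyen \cite[Theorem 1.1]{DLLN} carried this scheme to all $a\ne b+1$ and obtained the estimate \eqref{main} below. Our main purpose is to give it a simpler proof.

\begin{theorem}\label{T1}
For every $u\in X$,
\begin{equation}\label{main}
\delta_2(u)\ge\min\{\kappa,\ell\}\,d(u)^2 .
\end{equation}
If $\ell\le\kappa$, the constant is sharp, and equality holds for $W=|x|^{\ell\sgn\gamma-1}x_1\,U\in X$, which has $d(W)>0$.
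\end{theorem}

In \cite{DLLN} the constant is also stated to be sharp and attained when $\ell>\kappa$. That part of the statement is false; see Theorem \ref{T3}.

\begin{remark}
The cases (i)--(iv) of \cite[Theorem 1.1]{DLLN} are the sign patterns $\gamma>0,\ \nu\ge0$; $\gamma<0,\ \nu\le0$; $\gamma<0,\ \nu\ge0$; and $\gamma>0,\ \nu\le0$. The constant there is one half of
\[
C_{PI}(a,b,N)=2\min\big\{\gamma,\sqrt{\nu^2+N-1}-\nu\big\},
\]
evaluated at $(a,b)$, $(N-a,N-2-b)$, $(2b+2-a,b)$ and $(N+a-2b-2,N-2-b)$, respectively. Each substitution replaces $(\gamma,\nu)$ by $(|\gamma|,|\nu|)$, so all four constants equal $\min\{\kappa,\ell\}$. In case (i), $X$ contains $C_0^\infty(\R^N)$; see Step 4 in Section \ref{S2}.
\end{remark}

Theorem \ref{T1} follows by a dilation from the next result, whose second form comprises the four weighted Poincar\'e inequalities of \cite[Theorem 1.2]{DLLN}.

\begin{theorem}\label{T2}
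For every $u\in X$,
\begin{equation}\label{add}
\delta_1(u)\ge2\min\{\kappa,\ell\}\inf_{c\in\R}\|u-cU\|^2 .
\end{equation}
Equivalently, whenever $vU\in X$, and in particular for $v\in C_0^\infty(\R^N)$,
\begin{equation}\label{poin}
\int_{\R^N}|\nabla v|^2\frac{U^2}{|x|^{2b}}\,dx\ge
2\min\{\kappa,\ell\}\inf_{c\in\R}\int_{\R^N}|v-c|^2\frac{U^2}{|x|^{a+b+1}}\,dx .
\end{equation}
The constant is sharp for all parameters. It is attained by $u=|x|^\gamma U$ if $\kappa\le\ell$, and by $u=W$ if $\ell\le\kappa$.
\end{theorem}

Sharpness need not pass from \eqref{add} to \eqref{main}, because $d$ also involves an infimum over $\lambda$. This extra freedom has no effect on $W$, but it gives a uniform gain on radial functions.

\begin{theorem}\label{T3}
For every $u\in X$,
\[
\delta_2(u)\ge\min\Big\{\frac65\kappa,\ \ell\Big\}\,d(u)^2 .
\]
Hence, if $\ell>\kappa$, the constant in \eqref{main} is not sharp, and \eqref{main} is strict whenever $d(u)>0$. If $\ell\le\frac65\kappa$, the best constant is $\ell$, and it is attained by $W$.
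\end{theorem}

For example, if $N\ge2$, $b=0$ and $0<a\le\frac16$, the best constant is $1$ and not $1-a$. We do not determine the best constant when $\ell>\frac65\kappa$, but Remark \ref{upper} places it between $1.2\kappa$ and $1.6\kappa$. The further remainder terms and the $L^p$ results of \cite{DLLN} are not treated here.

Let us compare the methods. The proof in \cite{DLLN} expands in spherical harmonics and in generalized Laguerre polynomials in one parameter region. It reaches the other three regions by a Kelvin-type transform and changes of parameters, and uses a separate deficit identity in each. Lam, Lodha, Lu and Sengupta \cite{LLLS} extended the results to orthants. They cover all signs at once by factoring out a power of $|x|$, and they keep both expansions. Wei and Wu \cite{WW} studied the inequality with only the radial derivative, and their sharp constant also comes from Laguerre series. Their classification of equality cases \cite[Theorem 1.1]{WW} already implies, for $N\ge2$, that no radial $u$ with $d(u)>0$ satisfies $\delta_2(u)=\kappa\,d(u)^2$. In their problem $\kappa$ is nevertheless sharp, since the optimizers have arbitrary angular coefficients.

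We remove both expansions. For the radial part, we choose $c$ so that $cU$ agrees with it on one particular sphere, instead of choosing $c$ by orthogonal projection. The difference between the two sides is then the integral of a square. The whole non-radial part is handled by the square that proves the CKN inequality itself, with one parameter shifted. The only outside result we use is the Poincar\'e inequality on the sphere:
\begin{equation}\label{sphere}
\int_{\Sp}|\nabla_\sigma w|^2\,d\sigma\ge(N-1)\int_{\Sp}w^2\,d\sigma
\qquad\text{if }\int_{\Sp}w\,d\sigma=0,
\end{equation}
with equality for $w=\sigma_1$. For $N=1$ we give $\mathbb S^0=\{\pm1\}$ the counting measure and set $\nabla_\sigma=0$, so that \eqref{sphere} is trivial.

The individual devices are classical. The change of variables is a form of the Emden--Fowler transformation (see \cite{CW01}). The first square is the ground state substitution, used for this problem in \cite{CFLL24,DLLN}. The second is Picone's identity \cite{Pic}. It yields the known Chernoff-type inequality for the Gamma distribution (see \cite{Che81,Sau19}), and it reflects the known link between one-dimensional spectral gaps and Hardy inequalities on the two sides of a point (see \cite{Mic08}). For the use of \eqref{sphere} with rotation invariant measures, see \cite{Bob03}.

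Sections \ref{S2} and \ref{S3} contain the complete proofs of Theorems \ref{T2} and \ref{T1}. Section \ref{S4}, on which they do not depend, proves Theorem \ref{T3}.

\section{Sharp weighted $L^2$-Poincar\'e inequalities--Proof of Theorem \ref{T2}}\label{S2}

For $s\ge0$ let
\[
\varphi_s(t)=t^se^{-t},\qquad
Q_s(g)=\int_0^\infty\Big[t\,g'^2+\Big(\frac{s^2}{t}+t-2s-1\Big)g^2\Big]dt .
\]
Let $\mathcal V$ be the space of sums of a polynomial and a function in $C_0^\infty(0,\infty)$.

\begin{lemma}\label{L}
Let $s\ge0$, $v\in\mathcal V$, $\tau=s+\frac12$ and $h=v-v(\tau)$. Then
\begin{equation}\label{squares}
Q_s(v\varphi_s)=\int_0^\infty t\,v'^2\varphi_s^2\,dt
=2\int_0^\infty h^2\varphi_s^2\,dt+\int_0^\infty t\Big(h'-\frac{h}{t-\tau}\Big)^2\varphi_s^2\,dt .
\end{equation}
\end{lemma}

\begin{proof}
For $g=v\varphi_s$, the integrand of $Q_s(g)$ equals
\[
t\Big(g'+\Big(1-\frac st\Big)g\Big)^2-\big((t-s)g^2\big)'=t\,v'^2\varphi_s^2-\big((t-s)g^2\big)' .
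\]
Since $(t-s)g^2$ vanishes at $0$ and at $\infty$, the first equality follows. Next, $h/(t-\tau)$ is smooth because $h(\tau)=0$, and
\[
v'^2-\Big(h'-\frac h{t-\tau}\Big)^2=\Big(\frac{h^2}{t-\tau}\Big)',\qquad
(t\varphi_s^2)'=-2(t-\tau)\varphi_s^2 .
\]
Multiply the first formula by $t\varphi_s^2$ and integrate by parts using the second. The factor $t\varphi_s^2=t^{2s+1}e^{-2t}$ makes the boundary terms vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In Steps 1--3, $u\in C_0^\infty(\R^N\setminus\{0\})$.

\smallskip\noindent
{\bf Step 1. Change of variables.} Put $k=|\nu|/\kappa$ and write
\[
u(r\sigma)=r^{-\nu}f(t,\sigma),\qquad t=r^\gamma/\kappa,\qquad \sigma\in\Sp .
\]
Then $U_\lambda$ corresponds to $f=\kappa^kt^ke^{-\lambda t}$. Let $\iint$ denote integration over $(0,\infty)\times\Sp$ with respect to $dt\,d\sigma$. Since $r\partial_r=\gamma t\partial_t$ and $|dr/r|=dt/(\kappa t)$,
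\begin{equation}\label{dict}
A(u)=\iint\frac{(\gamma tf_t-\nu f)^2+|\nabla_\sigma f|^2}{\kappa t},\qquad
B(u)=\kappa\iint tf^2,\qquad \|u\|^2=\iint f^2 .
\end{equation}
The cross term in $A(u)$ is a multiple of $(\nu f^2)_t$ and integrates to zero. As $2C(N,a,b)=\kappa(2k+1)$, we get, for all signs of $\gamma$ and $\nu$,
\begin{equation}\label{form}
\delta_1(u)=\kappa\int_{\Sp}Q_k\big(f(\cdot,\sigma)\big)\,d\sigma+\iint\frac{|\nabla_\sigma f|^2}{\kappa t}.
\end{equation}
For $u=vU$, the first equality in \eqref{squares} turns this into
\begin{equation}\label{gsr}
\delta_1(vU)=\iint\frac{\kappa^2t^2v_t^2+|\nabla_\sigma v|^2}{\kappa t}\,\kappa^{2k}\varphi_k^2
=\int_{\R^N}|\nabla v|^2\frac{U^2}{|x|^{2b}}\,dx,
\end{equation}
which is the equivalence of \eqref{add} and \eqref{poin}.

Split $f=g(t)+w(t,\sigma)$, where $g$ is the mean of $f$ over $\Sp$, and let $u=u_0+u_\perp$ be the corresponding splitting of $u$. Since $w$ and $w_t$ have zero spherical mean,
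\begin{equation}\label{split}
\delta_1(u)=\delta_1(u_0)+\delta_1(u_\perp),\qquad
\|u-cU_\lambda\|^2=\|u_0-cU_\lambda\|^2+\|u_\perp\|^2 .
\end{equation}

\smallskip\noindent
{\bf Step 2. The radial part.} Apply Lemma \ref{L} with $s=k$ and $v=g/\varphi_k$, and drop the last square. With $c=\kappa^{-k}v(k+\frac12)$ this gives
\begin{equation}\label{rad}
\delta_1(u_0)=\kappa|\Sp|\,Q_k(g)\ge2\kappa\|u_0-cU\|^2 .
\end{equation}

\smallskip\noindent
{\bf Step 3. The non-radial part.} By \eqref{sphere}, the angular term in \eqref{form} raises the coefficient $k^2$ of $w^2/t$ to at least $j^2$, where $j=\sqrt{k^2+(N-1)/\kappa^2}$. Note that $\kappa(j-k)=\ell$. Since $Q_j(w(\cdot,\sigma))\ge0$ by Lemma \ref{L},
\begin{equation}\label{ang}
\delta_1(u_\perp)\ge\kappa\int_{\Sp}Q_j\big(w(\cdot,\sigma)\big)\,d\sigma+2\kappa(j-k)\iint w^2\ge2\ell\|u_\perp\|^2 .
\end{equation}
Adding \eqref{rad} and \eqref{ang} and using \eqref{split} proves \eqref{add} for test functions.

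\smallskip\noindent
{\bf Step 4. Passage to $X$.} In particular $\delta_1\ge0$ on test functions, so $\|\cdot\|$ is controlled by the norm of $X$. Hence $\delta_1$, $\delta_2$, $d$ and $\inf_c\|\cdot-cU\|$ are continuous on $X$. Thus \eqref{add} and \eqref{gsr} extend to $X$, and best constants on $X$ and on test functions agree.

A function $u\in C^\infty(\R^N\setminus\{0\})$ belongs to $X$ if $A(u)+B(u)<\infty$ and $f=|x|^\nu u$ is bounded. Indeed, take $\eta\in C_0^\infty(\R)$ equal to $1$ near $0$, and let $\eta_n(x)=\eta(n^{-1}\log|x|)$. Then
\[
\int_{\R^N}\frac{u^2|\nabla\eta_n|^2}{|x|^{2b}}\,dx
=\frac1{n^2}\int_{\R^N}f^2\,\eta'\Big(\frac{\log|x|}n\Big)^2\frac{dx}{|x|^N}=O\Big(\frac1n\Big),
\]
so $\eta_nu\to u$ in the norm of $X$ by dominated convergence. By \eqref{dict}, this criterion applies to $U$, $|x|^\gamma U$ and $W$, for which $f$ is a multiple of $\varphi_k$, $t\varphi_k$ and $\varphi_j\sigma_1$, respectively. It applies to $vU$ with $v\in C_0^\infty(\R^N)$, because $U^2|x|^{-2b}=O(|x|^{2-N})$ is locally integrable. When $\gamma>0$ and $\nu\ge0$, it also applies to every $u\in C_0^\infty(\R^N)$.

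\smallskip\noindent
{\bf Step 5. Equality.} Formula \eqref{form} holds for the two functions below, since $\nu f^2$ vanishes at $t=0$ and $t=\infty$.

For $f=(t-k-\frac12)\varphi_k$, the last square in \eqref{squares} is zero, so $\delta_1(u)=2\kappa\|u\|^2$. Moreover $\int_0^\infty f\varphi_k\,dt=-\frac12\int_0^\infty(t\varphi_k^2)'\,dt=0$, so $\inf_c\|u-cU\|=\|u\|$. By \eqref{gsr}, adding a multiple of $U$ changes neither side of \eqref{add}. Hence $|x|^\gamma U$ gives equality when $\kappa\le\ell$.

For $f=\varphi_j(t)\sigma_1$, both inequalities in \eqref{ang} are equalities. As $W$ is orthogonal to all radial functions,
\begin{equation}\label{W}
\delta_1(W)=2\ell\|W\|^2,\qquad d(W)=\inf_c\|W-cU\|=\|W\|>0 .
\end{equation}
Hence $W$ gives equality when $\ell\le\kappa$.
\end{proof}

\section{Stability of the $L^2$-CKN inequalities--Proof of Theorem \ref{T1}}\label{S3}

Let $u\in X\setminus\{0\}$. By \eqref{dict}, the dilation $f(t,\sigma)\mapsto\mu^{1/2}f(\mu t,\sigma)$ multiplies $A$ by $\mu$, divides $B$ by $\mu$, and preserves $\|\cdot\|$. It also preserves the family $\{cU_\lambda\}$, and therefore $\delta_2$ and $d$. So we may assume that $A(u)=B(u)$. Then \eqref{add} gives
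\[
\delta_2(u)=\tfrac12\delta_1(u)\ge\min\{\kappa,\ell\}\,d(u)^2 .
\]
For all parameters, the inequality $\sqrt{AB}\le\frac12(A+B)$ and \eqref{W} give
\begin{equation}\label{W2}
\delta_2(W)\le\tfrac12\delta_1(W)=\ell\,d(W)^2 .
\end{equation}
If $\ell\le\kappa$, then $W$ therefore gives equality in \eqref{main}, and the constant is sharp. \qed

\section{An improved constant when $\ell>\kappa$--Proof of Theorem \ref{T3}}\label{S4}

In this section $\varphi=\varphi_k$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to $L^2(0,\infty)$.

\begin{lemma}\label{L2}
For $k\ge0$ and $g\in C_0^\infty(0,\infty)$,
\[
Q_k(g)\ge\frac{12}{5}\inf_{c\in\R,\ \lambda>0}\|g-ct^ke^{-\lambda t}\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $\alpha=2k+1\ge1$, $e_0=\varphi/\|\varphi\|_2$ and $e_1=\alpha^{-1/2}(2t-\alpha)e_0$. The Gamma distribution $e_0^2\,dt$ has mean $\alpha/2$ and variance $\alpha/4$, so $e_0,e_1$ are orthonormal. Write
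\[
g=c_0e_0+c_1e_1+g_2,\qquad g_2\perp e_0,e_1,\qquad \rho=\|g_2\|_2 .
\]

\smallskip\noindent
{\bf Step 1.} We show that
\begin{equation}\label{gap2}
Q_k(g)\ge2c_1^2+4\rho^2 .
\end{equation}
By \eqref{squares}, the bilinear form of $Q_k$ on $\varphi\mathcal V$ is $Q_k(v\varphi,\tilde v\varphi)=\int_0^\infty tv'\tilde v'\varphi^2\,dt$. Thus $Q_k(e_0,\cdot)=0$, and an integration by parts gives $Q_k(e_1,\cdot)=2\langle e_1,\cdot\rangle$. So $e_0,e_1,g_2$ are orthogonal for $Q_k$ too, and it suffices to prove $R(g_2)\ge0$, where $R=Q_k-4\|\cdot\|_2^2$.

The polynomial $P=(t-k-1)^2-\frac{k+1}2$ has two simple positive zeros and satisfies $(t\varphi^2P')'=-4\varphi^2P$. Choose an affine function $L$ such that $h=g_2/\varphi-L\in\mathcal V$ vanishes at both zeros. Then $h/P$ is smooth, and
\[
h'^2-\Big(h'-\frac{hP'}{P}\Big)^2=P'\Big(\frac{h^2}{P}\Big)' .
\]
Multiplying by $t\varphi^2$ and integrating by parts, as in Lemma \ref{L}, gives $R(h\varphi)\ge0$. Since $L\varphi$ lies in the span of $e_0,e_1$, we have $R(L\varphi)\le0$ and $R(h\varphi)=R(g_2)+R(L\varphi)$. Hence $R(g_2)\ge0$.

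\smallskip\noindent
{\bf Step 2.} For $\lambda>0$, let $\psi=\lambda^{\alpha/2}e^{(1-\lambda)t}e_0$. This is a unit vector proportional to $t^ke^{-\lambda t}$. With $z=\frac{1-\lambda}{1+\lambda}\in(-1,1)$, the Gamma integral gives
\begin{equation}\label{overlap}
y:=\langle\psi,e_0\rangle=(1-z^2)^{\alpha/2},\qquad \langle\psi,e_1\rangle=\sqrt\alpha\,z\,y .
\end{equation}
Given $\theta\in[0,\frac14]$, choose $\lambda$ so that $\alpha z^2=\theta$ and $c_0c_1z\ge0$. Bernoulli's inequality gives $y^2\ge1-\theta$. So the component of $\psi$ orthogonal to $e_0,e_1$ has squared norm $1-(1+\theta)y^2\le\theta^2$. By the triangle and Cauchy--Schwarz inequalities,
\begin{equation}\label{cs}
(1-\theta)\big(|c_0|+\sqrt\theta\,|c_1|\big)^2\le\big(|\langle g,\psi\rangle|+\theta\rho\big)^2
\le\Big(1+\frac32\theta^2\Big)\Big(\langle g,\psi\rangle^2+\frac23\rho^2\Big).
\end{equation}

\smallskip\noindent
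{\bf Step 3.} We choose $\theta$ so that
\begin{equation}\label{choice}
(1-\theta)\big(|c_0|+\sqrt\theta\,|c_1|\big)^2\ge\Big(1+\frac32\theta^2\Big)\Big(c_0^2+\frac16c_1^2\Big).
\end{equation}
If $|c_0|\le2|c_1|$, take $\theta=\frac14$. The left side is then at least $\frac34(\frac32c_0^2+\frac14c_1^2)=\frac98(c_0^2+\frac16c_1^2)$, and $\frac98>1+\frac3{32}$. If $|c_0|>2|c_1|$, take $\theta=c_1^2/c_0^2<\frac14$. The left side minus the right side is then
\[
c_0^2\Big[(1-\theta)(1+\theta)^2-\Big(1+\frac32\theta^2\Big)\Big(1+\frac\theta6\Big)\Big]
=\frac{5}{12}c_0^2\,\theta\,(2-6\theta-3\theta^2)\ge0 .
\]

By \eqref{cs} and \eqref{choice}, $\langle g,\psi\rangle^2\ge c_0^2+\frac16c_1^2-\frac23\rho^2$. With \eqref{gap2}, this yields
\[
\|g-\langle g,\psi\rangle\psi\|_2^2=c_0^2+c_1^2+\rho^2-\langle g,\psi\rangle^2
\le\frac56c_1^2+\frac53\rho^2\le\frac5{12}Q_k(g). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
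For a test function $u$, Lemma \ref{L2} gives $\delta_1(u_0)\ge\frac{12}5\kappa\,d(u_0)^2$. By \eqref{split}, $d(u)^2=d(u_0)^2+\|u_\perp\|^2$. Adding \eqref{ang}, we obtain
\[
\delta_1(u)\ge2\min\Big\{\frac65\kappa,\ \ell\Big\}\,d(u)^2,
\]
and this extends to $X$ by continuity. The dilation of Section \ref{S3} turns it into the stated bound for $\delta_2$. If $\ell>\kappa$, the new constant is strictly larger than $\kappa=\min\{\kappa,\ell\}$. If $\ell\le\frac65\kappa$, it equals $\ell$, and \eqref{W2} shows that it is sharp and attained by $W$.
\end{proof}

\begin{remark}\label{upper}
Let $u\in X$ correspond to $f=e_1$. Then $\delta_2(u)\le\frac12\delta_1(u)=\kappa\|u\|^2$. By \eqref{overlap},
\[
\frac{d(u)^2}{\|u\|^2}=1-\max_{|z|<1}\alpha z^2(1-z^2)^\alpha
=1-\Big(\frac{\alpha}{\alpha+1}\Big)^{\alpha+1}>1-\frac1e .
\]
So for all parameters, the best constant in \eqref{main} lies between $\min\{\frac65\kappa,\ell\}$ and $\min\{\frac e{e-1}\kappa,\ell\}$.
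\end{remark}

\end{document}
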